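\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\B{\mathfrak B}
\newcommand\Ar{\mathcal A}
\newcommand\Po{\mathcal P}
\newcommand\ind{\mathbf 1}
\newcommand\qed{\hfill $\square$}
\DeclareMathOperator{\re}{Re}

\title{\bf Short proofs of the compactness theorems for the injection of $H^\Psi$ into $\B^\Psi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We give elementary proofs of the criteria of Lef\`evre, Li, Queff\'elec and
Rodr\'{\i}guez-Piazza for the compactness and the weak compactness of the injection of a Hardy-Orlicz space
into the corresponding Bergman-Orlicz space, and of their theorem that this injection can be Dunford-Pettis
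without being compact.}

\section{Introduction and notation}

\subsection{Introduction}

For $1\le p<\infty$, the Hardy space $H^p$ embeds compactly into the Bergman space $\B^p$. When $x^p$ is
replaced by an Orlicz function $\Psi$, the injection $J_\Psi\colon H^\Psi\to\B^\Psi$ remains bounded, and its
finer properties depend on the numbers
\[
Q_A=\limsup_{x\to\infty}\frac{\Psi(Ax)}{[\Psi(x)]^2}\,,\qquad A\ge1 .
\]
Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LLQR} proved three main results about it. It is
compact exactly when all the $Q_A$ vanish. It is weakly compact exactly when they are all finite, and four other
conditions, among them strict singularity, are equivalent to this. Finally, it can be weakly compact and
Dunford-Pettis without being compact. We reprove all three, with no extra assumption on $\Psi$.

In \cite{LLQR}, the two criteria depend on the Carleson embedding theorems for Hardy-Orlicz spaces
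(\cite{Memoir}, Theorems~4.10 and~4.11). The second one also uses, three times, an inductive extraction of
functions almost supported on disjoint annuli. Section~\ref{sec compact} needs neither tool. The inclusion
$H^\Psi\subseteq\B^{\Psi^2}$ comes from a pointwise inequality and the Cauchy-Schwarz inequality. The copy of
$\ell_\infty$ is detected by point evaluations. Weak compactness and strict singularity both follow, by taking a
supremum, from one stability property of the set where $\int_\D\Psi(|f|)<1$.

The example is the longest proof in \cite{LLQR}: several successive extractions produce a disjoint
$\ell_1$-sequence, which is then ruled out by Rosenthal's lemma. In Section~\ref{sec example} we replace this by
one inequality between $\Psi$ and its conjugate function, and the uniform integrability of weakly null sequences
in $L^1$.

Several ingredients are taken from \cite{LLQR}: the idea of passing through $\B^{\Psi^2}$, the test functions
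peaking in disjoint disks, the use of zeros of high order for strict singularity and, in the example, the function
$\Psi$ and the use of Poisson integrals of truncated boundary values. The computation in
Lemma~\ref{lem Carleman}\,(i) is Carleman's \cite{Carleman} (see also \cite{Vukotic}), the proof of part~(ii)
adapts the usual weak Jensen inequality for quasi-convex functions, and Lemma~\ref{lem split} is a crude form of
the Brezis-Lieb lemma \cite{BL}. Testing a weakly compact set against one element of the conjugate Orlicz space
is a classical device; see \cite{Ando}, \cite{Alex} and, for recent related work, \cite{LMT}. Finite strict
singularity of Hardy-Bergman injections, a stronger property studied later in \cite{LR}, is not treated here; our
comparisons are with the proofs of \cite{LLQR} only.

\subsection{Notation}

Throughout, $\Psi\colon[0,\infty)\to[0,\infty)$ is an Orlicz function: it is convex, non-decreasing and unbounded,
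and $\Psi(0)=0$. Thus $\Psi$ is continuous and $\Psi(x)/x$ is non-decreasing. In particular, $\Psi$ is strictly
increasing where it is positive, $x/[\Psi(x)]^2\to0$ as $x\to\infty$, and $Q_{\lambda A}\ge\lambda Q_A$ for
$\lambda\ge1$. Note also that $Q_1=0$.

For a probability measure $\mu$, the Orlicz space $L^\Psi(\mu)$ is normed so that its closed unit ball is
$\{f\,;\ \int\Psi(|f|)\,d\mu\le1\}$. Its subspace $M^\Psi(\mu)$ consists of the $f$ with
$\int\Psi(A|f|)\,d\mu<\infty$ for all $A>0$. Let $m$ and $\Ar$ be the normalized Lebesgue measures of the unit
circle $\T$ and of the unit disk $\D$. The space $H^\Psi$ consists of the $f\in H^1$ whose boundary function
$f^*$ lies in $L^\Psi(m)$, with the norm of $f^*$. The spaces $\B^\Psi$ and $\B M^\Psi$ consist of the analytic
functions in $L^\Psi(\Ar)$ and $M^\Psi(\Ar)$. We write $\Po$ for the Poisson integral, and
\[
\rho(f)=\int_\D\Psi(|f|)\,d\Ar .
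\]

We use two standard consequences of subharmonicity. The first is (see \cite{Duren}, Chapter~2)
\begin{equation}\label{Poisson}
|f|^p\le\Po(|f^*|^p)\qquad\text{for } f\in H^1,\ 0<p\le1 .
\end{equation}
The second is Jensen's inequality on the disk of center $w\in\D$ and radius $1-|w|$:
\begin{equation}\label{mean}
\Psi(|g(w)|)\le\rho(g)/(1-|w|)^2\qquad\text{for } g \text{ analytic in }\D .
\end{equation}

By \eqref{Poisson} and Jensen's inequality, the means of $\Psi(|f|)$ on the circles $|z|=r$ are at most
$\int_\T\Psi(|f^*|)\,dm$. Hence $\|J_\Psi\|\le1$ and, by Montel's theorem and Fatou's lemma, the closed unit ball
of $H^\Psi$ is compact for locally uniform convergence.

Call a sequence $\{g_n\}$ \emph{vanishing} if $\|g_n\|_{H^\Psi}\le1/8$ and $g_n\to0$ pointwise on $\D$. Every
sequence in the unit ball of $H^\Psi$ has a subsequence of the form $\{g+16g_n\}$, with $g\in H^\Psi$ and
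$\{g_n\}$ vanishing. Therefore $J_\Psi$ is compact if and only if every vanishing sequence is norm null in
$\B^\Psi$ (for ``only if'', use \eqref{mean} to identify the limit). By the Eberlein-\v Smulian theorem,
$J_\Psi$ is weakly compact if every vanishing sequence is weakly null in $\B^\Psi$.

\section{Compactness and weak compactness}\label{sec compact}

\begin{theorem}[\cite{LLQR}, Theorem~2.1]\label{th compact}
$J_\Psi$ is compact if and only if $Q_A=0$ for all $A>1$.
\end{theorem}

We need one lemma for each direction. Both will serve again for weak compactness.

\begin{lemma}\label{lem Carleman}
{\rm (i)} For real $u\in L^2(m)$, one has $\|\Po u\|_{L^4(\Ar)}\le\sqrt2\,\|u\|_{L^2(m)}$.

{\rm (ii)} If $\|f\|_{H^\Psi}\le1/4$, then $\int_\D[\Psi(|f|)]^2\,d\Ar\le4$.
\end{lemma}

\noindent{\bf Proof.} (i) We have $\Po u=\re F$, where $F=\sum a_nz^n$, $a_0=\hat u(0)$ and $a_n=2\hat u(n)$
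for $n\ge1$. Expanding $F^2$ and using the Cauchy-Schwarz inequality, we get
\[
\int_\D|F|^4\,d\Ar=\sum_{n\ge0}\frac1{n+1}\Big|\sum_{k=0}^na_ka_{n-k}\Big|^2
\le\Big(\sum_{n\ge0}|a_n|^2\Big)^2\le4\,\|u\|_{L^2(m)}^4 .
\]

(ii) The function $u=\sqrt{\Psi(4|f^*|)}$ is in the unit ball of $L^2(m)$, so by (i) it suffices to show that
$\sqrt{\Psi(|f|)}\le\Po u$. Fix $z\in\D$ and let $a=|f(z)|$; we may assume $\Psi(a)>0$. For every $s\ge0$,
\[
\sqrt{s/a}\le1+\sqrt{\Psi(s)/\Psi(a)}\,,
\]
since either $s\le a$ or $s/a\le\Psi(s)/\Psi(a)$. Put $s=4|f^*|$ and take Poisson integrals at $z$. By
\eqref{Poisson} with $p=1/2$, this gives $2\le1+\Po u(z)/\sqrt{\Psi(a)}$, as required. \qed
\medskip

If $Q_A<q<\infty$, there is $t>0$ such that $\Psi(Ax)\le q\,[\Psi(x)]^2$ for $x\ge t$. Then (ii) gives
\begin{equation}\label{main}
\rho(Af)\le\int_\D\Psi\big(A\min(|f|,t)\big)\,d\Ar+4q\qquad\text{for }\|f\|_{H^\Psi}\le1/4 .
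\end{equation}
By bounded convergence, every vanishing sequence therefore satisfies
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\rho(2Ag_n)\le4\,Q_A\qquad\text{for } A\ge1 .
\end{equation}

\begin{lemma}\label{lem test}
Let $A>1$, $\xi\in\T$, and let $x$ satisfy $\Psi(Ax)\ge[\Psi(x)]^2>1$. Put
\[
h=\frac1{\sqrt{\Psi(Ax)}}\,,\qquad w=(1-h)\,\xi\,,\qquad
f(z)=f_{x,\xi}(z)=\frac{x\,h^2}{(1+h-\bar\xi z)^2}\,.
\]
Then:

{\rm (i)} $\int_\T\Psi(|f^*|)\,dm\le\Psi(x)/\sqrt{\Psi(Ax)}$;

{\rm (ii)} $|z-\xi|^2\,|f(z)|\le x/[\Psi(x)]^2$ for $z\in\overline\D$;

{\rm (iii)} $f(w)=x/4$, whereas $|g(w)|\le Ax\,\|g\|_{\B^\Psi}$ for all $g\in\B^\Psi$.
\end{lemma}

\noindent{\bf Proof.} (i) As $|f^*|\le x$, we have $\Psi(|f^*|)\le|f^*|\,\Psi(x)/x$; and
$\int_\T|f^*|\,dm=xh^2/[(1+h)^2-1]\le xh$.

(ii) As $\re(1-\bar\xi z)\ge0$, we have $|1+h-\bar\xi z|\ge|z-\xi|$; and $h\le1/\Psi(x)$.

(iii) The value of $f(w)$ is clear. If $\|g\|_{\B^\Psi}\le1$, then \eqref{mean} gives
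$\Psi(|g(w)|)\le h^{-2}=\Psi(Ax)$, so $|g(w)|\le Ax$. \qed
\medskip

\noindent{\bf Proof of Theorem~\ref{th compact}.} Suppose that all the $Q_A$ are zero and that $\{g_n\}$ is
vanishing. For each $A>1$, \eqref{limsup} gives $\|g_n\|_{\B^\Psi}\le1/(2A)$ for large $n$. So $J_\Psi$ is compact.

Otherwise, since $Q_{\lambda A}\ge\lambda Q_A$, we have $Q_A>1$ for some $A>1$. Lemma~\ref{lem test} then applies
along a sequence $x_n\to\infty$. The sequence $\{f_{x_n,1}/8\}$ is vanishing by (i) and (ii), but
$\|f_{x_n,1}\|_{\B^\Psi}\ge1/(4A)$ by (iii). So $J_\Psi$ is not compact. \qed
\bigskip

An operator \emph{fixes a copy} of a Banach space $Z$ if it is bounded below on a subspace isomorphic to $Z$. It
is \emph{strictly singular} if it is bounded below on no infinite-dimensional subspace.

\begin{theorem}[\cite{LLQR}, Theorem~2.2]\label{th weak}
For every Orlicz function $\Psi$, these six conditions are equivalent:

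{\rm (a)} $J_\Psi$ is weakly compact;

{\rm (b)} $J_\Psi$ does not fix a copy of $c_0$;

{\rm (c)} $J_\Psi$ does not fix a copy of $\ell_\infty$;

{\rm (d)} $Q_A$ is finite for all $A>1$;

{\rm (e)} $H^\Psi\subseteq\B M^\Psi$;

{\rm (f)} $J_\Psi$ is strictly singular.
\end{theorem}

The only further tool is dominated convergence, in the following form.

\begin{lemma}\label{lem split}
If $f\in M^\Psi(\Ar)$ and the measurable functions $g_n$ tend to $0$ pointwise on $\D$, then
\[
\rho(f)+\rho(g_n/2)+o(1)\le\rho(f+g_n)\le\rho(f)+\rho(2g_n)+o(1) .
\]
\end{lemma}

\noindent{\bf Proof.} Each point of $\D$ lies in $E_n=\{|g_n|\le2|f|+1\}$ for large $n$. On $E_n$, both
$\Psi(|f+g_n|)$ and $\Psi(|g_n|/2)$ are at most the integrable function $\Psi(3|f|+1)$. Their integrals over $E_n$
thus tend to $\rho(f)$ and $0$ respectively. Outside $E_n$, we have $|g_n|/2\le|f+g_n|\le2|g_n|$. \qed
\medskip

\noindent{\bf Proof of Theorem~\ref{th weak}.} The space $c_0$ is infinite-dimensional, non-reflexive and
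contained in $\ell_\infty$. So each of (a) and (f) implies (b), and (b) implies (c).
\smallskip

(c) $\Rightarrow$ (d). Suppose that $Q_A=\infty$. Fix pairwise disjoint open disks $D_n$ with centers
$\xi_n\in\T$, $n\ge1$. By Lemma~\ref{lem test}\,(i) and (ii), we can choose, for each $n$, a number $x_n\ge8$
such that $f_n=f_{x_n,\xi_n}$ satisfies
\[
\int_\T\Psi(|f_n^*|)\,dm\le2^{-n}\qquad\text{and}\qquad|f_n|\le2^{-n}\ \text{ on }\overline\D\setminus D_n .
\]
Let $F=\sup_n|f_n^*|$. Then $\int_\T\Psi(F)\,dm\le\sum_n2^{-n}=1$ and $\sum_n|f_n^*|\le F+1$. Hence, for
$\alpha\in\ell_\infty$, the series $T\alpha=\sum_n\alpha_nf_n$ converges absolutely in $H^1$, and
$T\colon\ell_\infty\to H^\Psi$ is bounded.

Let $w_n$ be the point attached to $f_n$ in Lemma~\ref{lem test}. It lies in $D_n$, because
$f_n(w_n)=x_n/4\ge2$. So $\sum_{k\ne n}|f_k(w_n)|\le1\le x_n/8$, and part (iii) of that lemma gives
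\[
A\,\|T\alpha\|_{\B^\Psi}\ge\frac{|T\alpha(w_n)|}{x_n}\ge\frac{|\alpha_n|}4-\frac{\|\alpha\|_\infty}8\,.
\]
Taking the supremum over $n$, we get
$\|T\alpha\|_{H^\Psi}\ge\|T\alpha\|_{\B^\Psi}\ge\|\alpha\|_\infty/(8A)$. Thus $J_\Psi$ fixes a copy of
$\ell_\infty$.
\smallskip

(d) $\Rightarrow$ (e). By \eqref{main}, condition (d) implies that
\begin{equation}\label{bounded}
\rho\text{ is bounded on every ball of }H^\Psi .
\end{equation}
In particular $\rho(Af)<\infty$ for all $f\in H^\Psi$ and $A>0$, which is (e).
\smallskip

(e) $\Rightarrow$ (a). The set $U=\{f\in H^\Psi\,;\ \rho(f)<1\}$ contains $0$ and lies in the unit ball of
$\B^\Psi$. If $\{g_n\}$ is vanishing, then $\rho(2g_n)\to0$, by \eqref{limsup} with $A=1$. Under (e), the upper
estimate of Lemma~\ref{lem split} therefore gives the stability property
\begin{equation}\label{stable}
f\in U,\ \{g_n\}\text{ vanishing}\quad\Longrightarrow\quad f+g_n\in U\text{ for large }n .
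\end{equation}
Now let $\varphi\in(\B^\Psi)^*$ and let $\{g_n\}$ be vanishing. We must show that $\varphi(g_n)\to0$. After
multiplying the $g_n$ by unimodular constants, we may assume $\varphi(g_n)\ge0$. The number
$s=\sup_U\re\varphi$ is finite, and \eqref{stable} gives
\[
\re\varphi(f)+\limsup_n\varphi(g_n)\le s\qquad\text{for all } f\in U .
\]
Taking the supremum over $f$, we get $\varphi(g_n)\to0$.
\smallskip

(d) $\Rightarrow$ (f). Suppose that $\|f\|_{H^\Psi}\le C\,\|f\|_{\B^\Psi}$ on an infinite-dimensional subspace
$X$ of $H^\Psi$. Choose $g_n\in X$ with $\|g_n\|_{H^\Psi}=1/8$ and with a zero of order at least $n$ at the origin.
This sequence is vanishing, since \eqref{Poisson}, applied to $g_n/z^n$, gives
$|g_n(z)|\le|z|^n\,\Po(|g_n^*|)(z)$. With $A=32\,C$, we have $\|Ag_n/2\|_{\B^\Psi}\ge2$, so $\rho(Ag_n/2)\ge1$.

The set $X\cap U$ is bounded in $H^\Psi$. Hence $s=\sup\{\rho(Af)\,;\ f\in X\cap U\}$ is finite, by
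\eqref{bounded}. As (e) holds, \eqref{stable} and the lower estimate of Lemma~\ref{lem split} give
\[
s\ge\liminf_n\rho(Af+Ag_n)\ge\rho(Af)+1\qquad\text{for all } f\in X\cap U .
\]
Taking the supremum over $f$, we get $s\ge s+1$, a contradiction. \qed

\section{An example}\label{sec example}

An operator is \emph{Dunford-Pettis} if it maps weakly null sequences to norm null sequences.

\begin{theorem}[\cite{LLQR}, Theorem~4.1]\label{th example}
For a suitable Orlicz function $\Psi$, the injection $J_\Psi$ is Dunford-Pettis and weakly compact, but not
compact.
\end{theorem}

We use the function of \cite{LLQR}. Let $x_0=0$, $x_1=4$ and $x_{n+1}=x_n^3-2x_n$ for $n\ge1$, and let $\Psi$ be
the piecewise affine interpolant of $x^2$ at these points:
\[
\Psi(x)=x_n^2+(x_n+x_{n+1})(x-x_n)\qquad\text{for } x_n\le x\le x_{n+1},\ n\ge0 .
\]
It is convex and $\Psi(x)\ge x^2$. For $n\ge1$, its slope on $[x_n,x_{n+1}]$ is $x_n^3-x_n$. It follows that
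$\Psi(2x_n)=x_n^4$ for $n\ge1$, and that $\Psi(x)\le x^4$ for $x\ge4$.

The point of the proof is that the conjugate Orlicz function $\Phi(y)=\sup_{x\ge0}\,[xy-\Psi(x)]$ is negligible
compared with $\Psi(2y)$.

\begin{lemma}\label{lem conjugate}
If $n\ge1$ and $y>x_n$, then $\Phi(y)\le2^{-n}\,\Psi(2y)$.
\end{lemma}

\noindent{\bf Proof.} Take $k\ge n$ with $x_k<y\le x_{k+1}$. By convexity, $\Psi(x)\ge x_{k+1}(x-x_k)$ for all
$x\ge x_k$. This gives both $\Phi(y)\le x_k\,y$ and $\Psi(2y)\ge x_{k+1}\,y$. Finally,
$x_k/x_{k+1}=1/(x_k^2-2)\le2^{-k}$, since $x_k\ge4^k$. \qed
\medskip

We also use the classical theorem of Dunford and Pettis (\cite{Diestel}, Chapter~VII): if $\{v_n\}$ converges
weakly in $L^1(m)$, then $\sup_n\int_E|v_n|\,dm\to0$ as $m(E)\to0$.
\medskip

\noindent{\bf Proof of Theorem~\ref{th example}.} We have $Q_2\ge1$, and $Q_A\le A^4$ for all $A>1$. By
Theorems~\ref{th compact} and~\ref{th weak}, $J_\Psi$ is weakly compact and not compact.

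Let $\{f_n\}$ be weakly null in $H^\Psi$; we may assume $\|f_n\|_{H^\Psi}\le1/2$. Since $L^4(\Ar)$ embeds
continuously into $L^\Psi(\Ar)$, it suffices to show that every such sequence has a subsequence tending to $0$ in
$L^4(\Ar)$. We have $f_n\to0$ pointwise on $\D$, so $\min(|f_n|,t)\to0$ in $L^4(\Ar)$ for each fixed $t$. After
passing to a subsequence of $\{f_n\}$ and renumbering it, we may therefore assume that
\begin{equation}\label{low}
\|\min(|f_n|,x_n)\|_{L^4(\Ar)}\le1/n\qquad\text{for } n\ge1 .
\end{equation}

Put $E_n=\{|f_n^*|>x_n\}$, $u_n=|f_n^*|\,\ind_{E_n}$ and $G=\sup_nu_n$. By Lemma~\ref{lem conjugate},
\[
\int_\T\Phi(G)\,dm\le\sum_{n\ge1}\int_\T\Phi(u_n)\,dm\le\sum_{n\ge1}2^{-n}\int_\T\Psi(2|f_n^*|)\,dm\le1 .
\]
As $xy\le\Psi(x)+\Phi(y)$, the operator $f\mapsto f^*G$ is bounded from $H^\Psi$ to $L^1(m)$. So $\{f_n^*G\}$ is
weakly null in $L^1(m)$. Since $m(E_n)\le1/\Psi(x_n)\to0$, the Dunford-Pettis theorem yields
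\[
\|u_n\|_{L^2(m)}^2\le\int_{E_n}|f_n^*|\,G\,dm\longrightarrow0 .
\]
By \eqref{Poisson}, $|f_n|\le x_n+\Po u_n$ on $\D$, and hence $|f_n|\le\min(|f_n|,x_n)+\Po u_n$. Now \eqref{low}
and Lemma~\ref{lem Carleman}\,(i) give
$\|f_n\|_{L^4(\Ar)}\le1/n+\sqrt2\,\|u_n\|_{L^2(m)}\to0$. \qed

\end{document}
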